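\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\def\conv{\mathrm{conv}}
\def\dist{\mathrm{dist}}
\def\err{\mathrm{err}}
\def\1{\mathbf{1}}
\def\R{\mathbb{R}}
\def\tO{\tilde O}

\title{Max-Weight at the Optimal Rate: Discrete Actions With $O(1/k)$ Error and Bounded Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast time averages of actions from a finite set can solve a smooth convex optimisation with convex constraints, when one max-weight computation is allowed per slot. Assuming only bounded curvature and the Slater condition, we give a scheduler whose cost error and constraint violation are $O(1/k)$ over every window of $k$ slots. It has no parameters and uses linear memory. The rate is optimal, and improves on the $O(1/\sqrt k)$ known for max-weight and conditional gradient methods in this generality. For linear constraints we also show that occasionally extrapolating the multiplier is enough to give the greedy primal-dual algorithm $O(1/k)$ error and bounded queues.
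\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{} max-weight scheduler controls a system by minimising a linear function over a finite set of actions once per time slot. Our interest is in how quickly such choices can solve a convex optimisation.

To be concrete, let $D\subset\R^n$ be a finite action set, let $C:=\conv(D)$, and consider the optimisation $P$:
\begin{align*}
\underset{z\in C}{\text{minimise}}\quad f(z)\qquad\text{subject to}\quad g(z)\preceq 0,
\end{align*}
where $f$ and the $m$ components of $g$ are smooth and convex, and the optimal value is $f^*$. A \emph{max-weight step} with weight $w\in\R^n$ returns an arbitrary element of $\arg\min_{x\in D}w^\top x$. This is our only access to $D$, which may be exponentially large. An action $x_k\in D$ is applied in each slot $k$, and we would like averages of the actions to have small error
\begin{align*}
\err(z):=|f(z)-f^*|+\1^\top[g(z)]^+ .
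\end{align*}

Valls and Leith \cite[Theorem 3]{VL} showed that greedy actions solve $P$ approximately under bounded curvature and the Slater condition. For error $O(\epsilon)$ their theorem needs a multiplier step $\alpha=O(\epsilon^2)$, and its bound contains a term of order $1/(\alpha k)$. It therefore takes order $\epsilon^{-3}$ slots, or $\epsilon^{-4}$ when queues serve as multipliers. Later work reduced this to $\epsilon^{-2}$. On the other hand, the discreteness of the actions rules out anything better than $\epsilon^{-1}$. In this paper we close the gap. Our contributions are as follows.

1) \emph{The optimal rate}. Under the hypotheses of \cite{VL} we construct a scheduler for which the plain average of any $k$ consecutive actions has error $O(1/k)$ (Theorem \ref{th:main}). There is no burn-in, logarithmic factor or tuning. We do not assume strong convexity, strict complementarity or uniqueness of the multiplier.

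2) \emph{Descent faster than $1/k$}. The scheduler needs a sequence of targets whose errors are summable, which the Frank-Wolfe rate just fails to provide. We show that on every polytope, $t$ max-weight steps and linear memory give error $O(t^{-4/3})$ without constraints (Theorem \ref{th:accel}), and error $t^{-13/12}$ up to logarithms with constraints (Theorem \ref{th:plan}).

3) \emph{A simple rule for queueing networks}. For linear constraints with an unknown arrival rate, we add one extrapolation step to the greedy primal-dual update. Its running average then has error $O(1/k)$, and the queues are bounded independently of the accuracy (Theorem \ref{th:queue}).

\subsection{Related Work}
Max-weight scheduling goes back to \cite{TE}, and the greedy primal-dual algorithm to \cite{Stolyar}. Wei and Neely \cite{WN} proved a convergence time of $O(\epsilon^{-2})$ for the latter with linear constraints, also allowing random action sets. Supittayapornpong, Huang and Neely \cite{SHN} obtained $O(\epsilon^{-2})$ for problem $P$ by drift-plus-penalty. After a transient, and assuming a unique multiplier, they improve this to $O(\epsilon^{-3/2})$ for a locally smooth dual and to $O(\epsilon^{-1})$ for a locally polyhedral one. Momentum has been used to shorten queues in \cite{Liu}, although the queues still grow as $\epsilon\to0$.

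In convex optimisation a max-weight step is called a linear minimisation oracle. With functional constraints, the best rate for single-loop methods based on this oracle is $O(1/\sqrt k)$ \cite{CGAL,LRZ,AN,WPW}. These results cover all compact convex sets. Faster rates are known on uniformly convex sets \cite{WPW}, which excludes polytopes, and on polytopes for generalised strongly convex objectives when away steps are used \cite{GPL}.

Stronger oracles also give faster rates. Yu and Neely \cite{YN} obtain $O(1/k)$ using a proximal step over $C$. Wang and Shroff \cite{WS} obtain finite queues and a vanishing utility gap by solving a quadratic programme over the scheduling polytope in each slot. Continuous decisions can then be rounded to discrete ones with bounded cumulative error \cite{VL2}. Such oracles can be emulated by many max-weight steps, using the ellipsoid method or a stored set of active vertices \cite{LJ}. So if work per slot and memory are unrestricted, the rate $1/k$ can be assembled from known results. Our concern is with one max-weight step per slot, first-order updates and $O(n+m)$ memory.

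We borrow several tools. Lemma \ref{lem:cycle} is the perceptron cycling theorem \cite{BL}, in a robust form known from \cite{AH}; see Harks \cite{Harks} for this and for a non-symmetric extension. Bounded tracking errors of this kind appear for herding in \cite{Gelfand}, for moving targets in \cite{Adler} and for max-weight in \cite{STG}. Theorem \ref{th:accel} uses Nesterov's accelerated scheme \cite{Nesterov} with approximate projections, as in conditional gradient sliding \cite{LZ}. Pokutta \cite{Pokutta} speeds up those projections on strongly convex sets, whereas we do so on polytopes. Finally, we use the method of multipliers \cite{Rock} and Hoffman's bound \cite{Hoffman}, and Lemma \ref{lem:eb}(a) is a version of the dual growth bound in \cite{GPL}.

\subsection{Notation}
Norms are Euclidean, $x^{(i)}$ is the $i$'th element of $x$, and $e_i$ is the $i$'th unit vector. The comparison $\preceq$, the positive part $[\cdot]^+$ and the clipping operator $[\cdot]^{[0,a]}$ act element-wise. The diameter of $C$ is $R$. We write $h_z(u):=h(z)+\nabla h(z)^\top(u-z)$ for the linearisation of a function $h$ at $z$. Constants may depend on problem $P$, but never on how ties are broken in max-weight steps.

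\section{Preliminaries}
Throughout, $f$ and the $g^{(i)}$ are convex and have \emph{bounded curvature}, which we take to mean Lipschitz continuous gradients on $C$ (see \cite[Lemma 3]{VL}). We also assume the \emph{Slater condition}: $g(\bar z)\prec0$ for some $\bar z\in C$. Let $L(z,\lambda):=f(z)+\lambda^\top g(z)$ and $q(\lambda):=\min_{z\in C}L(z,\lambda)$. Then $\max_{\lambda\succeq0}q(\lambda)=f^*$, and the set $\Lambda^*$ of maximisers is non-empty, convex and compact. For $\lambda^*\in\Lambda^*$ and $z\in C$ we have
\begin{align}
f(z)-f^*\ge-\|\lambda^*\|_\infty\,\1^\top[g(z)]^+,\label{eq:below}
\end{align}
so $\err$ is controlled by upper bounds on $f-f^*$ and $g$.

We use Hoffman's bound \cite{Hoffman} in the following form. For each matrix $M$ there is a constant $H$ such that $\dist(\lambda,\{\lambda':M\lambda'\preceq a\})\le H\|[M\lambda-a]^+\|_\infty$ for all $\lambda$ and all $a$ for which the set is non-empty.

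The next lemma is known, but we include a short proof for completeness.

\begin{lemma}[Cycling]\label{lem:cycle}
For each finite $U\subset\R^d$ there is a constant $M_U$ with the following property. Let $\Gamma\ge0$, $w_1=0$ and $w_{k+1}=w_k+\theta_ku_k$, where $\theta_k\in[0,1]$, $u_k\in U$ and $w_k^\top u_k\le\Gamma$. Then every term of this finite or infinite sequence satisfies $\|w_k\|\le M_U(1+\Gamma)$.
\end{lemma}
\begin{IEEEproof}
See Appendix.
\end{IEEEproof}

\begin{lemma}[Tracking]\label{lem:track}
There is a constant $B$, depending only on $D$, with the following property. Let $x_k\in D$, $y_k\in C$ and $S_k:=\sum_{i<k}(x_i-y_i)$. Suppose each $y_k$ is a convex combination of points $x'\in D$ that satisfy $S_k^\top(x_k-x')\le R^2$. Then $\|S_k\|\le B$ for all $k$.
\end{lemma}
\begin{IEEEproof}
Write $x_k-y_k=\sum_{x'}\theta_{x'}(x_k-x')$ and add these terms to $S_k$ one at a time. The intermediate states lie within $R$ of $S_k$, so Lemma \ref{lem:cycle} applies with $U=D-D$ and $\Gamma=2R^2$.
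\end{IEEEproof}

\section{Accelerated Non-Convex Descent}
We start without the constraints $g$. The plan is to approximate projections onto $C$ by max-weight steps, and to use them inside an accelerated gradient method.

\subsection{Projection by Max-Weight Steps}
Given $v\in\R^n$ and an integer $N\ge1$, select
\begin{align}
x_t\in\arg\min_{x\in D}\Big(\sum_{s<t}(x_s-v)\Big)^{\!\top}x,\quad t=1,\dots,2N,\qquad\text{and let}\quad \mathcal P_N(v):=\frac1N\sum_{t=N+1}^{2N}x_t.\label{eq:herd}
\end{align}

\begin{lemma}[Approximate Projection]\label{lem:proj}
There is a constant $c_D$, depending only on $D$, such that for all $v\in\R^n$ and $N\ge 1$,
\begin{align*}
\tfrac12\|\mathcal P_N(v)-v\|^2\le\min_{y\in C}\tfrac12\|y-v\|^2+c_D/N^2 .
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $y$ be the projection of $v$ onto $C$, let $a:=y-v$, and let $\mathcal F$ be the face of $C$ on which $a^\top x$ is minimal. Then $y\in\mathcal F$. With $S_t:=\sum_{s<t}(x_s-y)$, the weight in (\ref{eq:herd}) is $S_t+(t-1)a$. Hence, for all $x'\in D\cap\mathcal F$,
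\begin{align*}
S_t^\top(x_t-x')\le-(t-1)\,a^\top(x_t-x')\le0 .
\end{align*}
Lemma \ref{lem:track} gives $\|S_t\|\le B$. Since $a^\top x'=a^\top y$, the same inequality shows that $a^\top(x_t-y)\le BR/N$ for $t>N$. Moreover $a^\top(x_t-y)=0$ when $x_t\in\mathcal F$.

For each of the finitely many faces $\mathcal F$, fix an affine function $\chi_{\mathcal F}$ that vanishes on $\mathcal F$ and is at least $1$ on $D\setminus\mathcal F$. Let $c$ bound the norms of their gradients. The number of $t\in(N,2N]$ with $x_t\notin\mathcal F$ is at most
\begin{align*}
\sum_{t=N+1}^{2N}\chi_{\mathcal F}(x_t)=\nabla\chi_{\mathcal F}^\top(S_{2N+1}-S_{N+1})\le2cB .
\end{align*}
So $u:=\mathcal P_N(v)$ satisfies $a^\top(u-y)\le2cB^2R/N^2$ and $\|u-y\|\le2B/N$. The excess to be bounded equals $a^\top(u-y)+\frac12\|u-y\|^2$.
\end{IEEEproof}

Observe that $c_D$ does not depend on $v$, which may be far from $C$ or may project arbitrarily close to a lower-dimensional face.

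\subsection{Accelerated Update}
\begin{theorem}[Accelerated Non-Convex Convergence]\label{th:accel}
Let $F$ be convex with $\mu$-Lipschitz gradient on $C$, where $\mu>0$. Let $z_0=u_0=v_0\in C$, and for $i=1,\dots,N^2$ let $\beta_i:=2/(i+1)$ and
\begin{align*}
y_i&=(1-\beta_i)z_{i-1}+\beta_iu_{i-1}, & v_i&=v_{i-1}-\tfrac{i}{4\mu}\nabla F(y_i),\\
u_i&=\mathcal P_N(v_i), & z_i&=(1-\beta_i)z_{i-1}+\beta_iu_i .
\end{align*}
These updates use $2N^3$ max-weight steps, and $F(z_{N^2})-\min_CF\le K_D\,\mu/N^4$ with $K_D:=4R^2+16c_D$.
\end{theorem}
\begin{IEEEproof}
See Appendix.
\end{IEEEproof}

After $t$ max-weight steps the error is therefore $O(t^{-4/3})$, and only a fixed number of vectors has been stored.

\section{Max-Weight Steps \& Constrained Convex Optimisation}
We now return to problem $P$. We first show how to compute a good point of $C$ with few max-weight steps, which we call \emph{planning}. We then turn the planned points into a schedule.

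\subsection{Dual Error Bounds}
Let $\Pi(\lambda)$ be the projection of $\lambda$ onto $\Lambda^*$ and let $\delta(\lambda):=\|\lambda-\Pi(\lambda)\|$. Define the linearised dual function
\begin{align*}
\ell_z(\lambda):=\min_{x\in D}L_z(x,\lambda),\qquad L_z(x,\lambda):=f_z(x)+\lambda^\top g_z(x).
\end{align*}
It is concave, it is evaluated by one max-weight step, and $\ell_z(\lambda)\le q(\lambda)\le f^*$ for $z\in C$ and $\lambda\succeq0$.

\begin{lemma}[Dual Error Bounds]\label{lem:eb}
There are constants $\kappa,c>0$ such that for all $\lambda\succeq0$, $z\in C$ and $t\in(0,\frac12]$:

(a) $q(\lambda)\le f^*-\kappa\,\delta(\lambda)^2/(1+\delta(\lambda))$;

(b) $\ell_z(\lambda)\le f^*-\kappa\,\delta(\lambda)+c\log(1/t)\,(t+\phi/t)$, where $\phi:=L(z,\Pi(\lambda))-f^*\ge0$.
\end{lemma}
\begin{IEEEproof}
See Appendix.
\end{IEEEproof}

Part (a) makes the method of multipliers converge linearly. However, minimising to accuracy $\eta$ leaves a constraint violation of order $\sqrt\eta$. Part (b) will let us remove that violation at a much smaller cost, by mixing in a small amount of another point.

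\subsection{Planning}
The planner runs in stages $j=1,2,\dots$. In stage $j$ let $T:=2^j$ and $\tau:=T^{-7}$. The stage consists of $j$ passes, and pass $i$ has two parts.

\emph{Pricing.} Start from $\lambda=\omega_i$, where $\omega_1:=0$ and $\omega_i$ is the mean of the vectors $\bar\lambda_1,\dots,\bar\lambda_{i-1}$ returned by the earlier passes of this stage. Repeat the following $j^3$ times. Apply the updates of Theorem \ref{th:accel}, with $N=T^4$, $\mu=j^2$ and any starting point in $C$, to
\begin{align*}
F_\lambda(\cdot):=f(\cdot)+\tfrac12\|[\lambda+g(\cdot)]^+\|^2-\tfrac12\|\lambda\|^2 .
\end{align*}
Call the result $z$, let $r:=[\lambda+g(z)]^+-\lambda$, and replace $\lambda$ by $\lambda+r$. Keep the final $z$ and $r$.

\emph{Repair.} Starting from $\lambda_1=0$, for $t=1,\dots,T^{12}$ select
\begin{align}
x_t\in\arg\min_{x\in D}\nabla_zL(z,\lambda_t)^\top x,\qquad
\lambda_{t+1}=\Big[\lambda_t+T^{-6}\Big(g_z(x_t)+\frac{1-\tau}{\tau}\,r\Big)\Big]^{[0,j]}.\label{eq:repair}
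\end{align}
Let $u$ and $\bar\lambda_i$ be the means of $x_t$ and $\lambda_t$ over these steps. The pass returns $\bar\lambda_i$ and $z'_i:=(1-\tau)z+\tau u\in C$.

The output of the stage is a point $z'_i$ with the smallest value of $E(z'_i):=f(z'_i)+j\,\1^\top[g(z'_i)]^+$.

In the analysis, $\tO(a)$ denotes a quantity of absolute value at most $j^ca$ for all sufficiently large $j$. Both $c$ and the threshold on $j$ depend only on $P$. For a given pass define
\begin{align*}
\varphi(\lambda):=f(z)+\lambda^\top r-f^*,\qquad \bar\varphi:=\max_{\lambda\in\Lambda^*}\varphi(\lambda).
\end{align*}
Since $r\succeq g(z)$, we have $\varphi(\lambda)\ge L(z,\lambda)-f^*$ for $\lambda\succeq0$. In particular $\varphi\ge0$ on $\Lambda^*$.

\begin{lemma}[Pricing]\label{lem:price}
In every pass $\|r\|=\tO(T^{-8})$. Further, there is $\hat\lambda\in\Lambda^*$ with $\varphi(\hat\lambda)=\tO(T^{-16})$ and $\|\hat\lambda-\lambda^*\|\le\|\omega_i-\lambda^*\|+\tO(T^{-8})$ for all $\lambda^*\in\Lambda^*$.
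\end{lemma}
\begin{IEEEproof}
See Appendix.
\end{IEEEproof}

\begin{lemma}[Repair]\label{lem:repair}
In every pass,
\begin{align*}
E(z'_i)-f^*\le2\bar\varphi+\tO(T^{-13}),\qquad
\bar\varphi\le4\varphi(\Pi(\bar\lambda_i))+\tO(T^{-13}),\qquad
\delta(\bar\lambda_i)=\tO(T^{-1}).
\end{align*}
\end{lemma}
\begin{IEEEproof}
See Appendix.
\end{IEEEproof}

If the multiplier is unique then $\bar\varphi=\varphi(\hat\lambda)$ and one pass is enough. Otherwise $z$ may be good for one optimal multiplier and poor for another, and the repair may fail. In that case $\bar\lambda_i$ locates a multiplier for which $z$ is poor, and later passes take it into account through $\omega_i$.

\begin{theorem}[Planning]\label{th:plan}
Stage $j$ uses at most $3j^4T^{12}$ max-weight steps, and its output $y$ satisfies $\err(y)=\tO(T^{-13})$.
\end{theorem}
\begin{IEEEproof}
Each pass uses $2j^3T^{12}+T^{12}$ steps, which gives the count.

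Choose $\nu>0$ so that $\Lambda^*$ contains a ball of radius $\nu$ within its affine hull (any $\nu$ will do if $\Lambda^*$ is a point). Write $\lambda^*_s:=\Pi(\bar\lambda_s)$. As $\Lambda^*$ is compact, for large $j$ there are passes $l<i$ with $\|\lambda^*_i-\lambda^*_l\|\le\nu/8$. Let $\varphi$, $\bar\varphi$ and $\hat\lambda$ belong to pass $i$. The function $\varphi$ is affine and maps $\Lambda^*$ into $[0,\bar\varphi]$, so it is $(\bar\varphi/\nu)$-Lipschitz on $\Lambda^*$.

Let $\omega^*\in\Lambda^*$ be the mean of $\lambda^*_1,\dots,\lambda^*_{i-1}$. Lemma \ref{lem:repair} gives $\|\omega_i-\omega^*\|=\tO(T^{-1})$, and then Lemma \ref{lem:price} gives $\|\hat\lambda-\omega^*\|=\tO(T^{-1})$. Because $\varphi\ge0$ on $\Lambda^*$,
\begin{align*}
\varphi(\lambda^*_l)\le(i-1)\,\varphi(\omega^*)\le\tO(T^{-16})+\tO(T^{-1})\,\bar\varphi .
\end{align*}
Using Lemma \ref{lem:repair} again,
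\begin{align*}
\bar\varphi\le4\varphi(\lambda^*_l)+\tfrac12\bar\varphi+\tO(T^{-13})\le\big(\tfrac12+\tO(T^{-1})\big)\bar\varphi+\tO(T^{-13}).
\end{align*}
Hence $\bar\varphi=\tO(T^{-13})$, and so $E(y)-f^*\le E(z'_i)-f^*\le\tO(T^{-13})$. Once $j\ge\|\lambda^*\|_\infty+1$, combining this with (\ref{eq:below}) bounds first $\1^\top[g(y)]^+$ and then $|f(y)-f^*|$.
\end{IEEEproof}

\subsection{Scheduling}
Call the slots $2\lceil t^{25/24}\rceil$, $t=1,2,\dots$, \emph{probe slots}. They make up a vanishing fraction of all slots, and no two are adjacent. The planner runs its stages in order and is given one max-weight step in each probe slot. Let $y_k$ be the output of the last stage completed before slot $k$, or $x_1$ if there is none. With $S_1=0$, the scheduler is
\begin{align}
x_k&\in\begin{cases}\{x_{k-1}\}&\text{if $k$ is a probe slot,}\\ \arg\min_{x\in D}S_k^\top x&\text{otherwise,}\end{cases}\label{eq:sched}\\
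S_{k+1}&=S_k+x_k-y_k .\label{eq:deficit}
\end{align}
Each slot uses one max-weight step, $O(1)$ evaluations of $f$, $g$, $\nabla_zL$ and $g_z$, and $O(n+m)$ further arithmetic. All sums are accumulated as they arise, so $O(n+m)$ numbers are stored. We can now state our main result.

\begin{theorem}[Constrained Optimisation at the Optimal Rate]\label{th:main}
Let $D$ be finite, let $f$ and $g$ be convex with bounded curvature, and let the Slater condition hold. There is a constant $K$ such that the actions (\ref{eq:sched})--(\ref{eq:deficit}) satisfy
\begin{align*}
\err\Big(\frac1k\sum_{i=l+1}^{l+k}x_i\Big)\le\frac Kk\qquad\text{for all }l\ge0,\ k\ge1 .
\end{align*}
\end{theorem}
\begin{IEEEproof}
Let $x'\in D$. Outside probe slots $S_k^\top(x_k-x')\le0$. In a probe slot, $S_k^\top(x_k-x')\le S_{k-1}^\top(x_{k-1}-x')+R^2\le R^2$. Hence $\|S_k\|\le B$ by Lemma \ref{lem:track}.

Let $j$ be the last stage completed before a large slot $k$, so that $j=O(\log k)$. Stages $1,\dots,j+1$ need $\tO(T^{12})$ steps in total, and order $k^{24/25}$ probe slots have passed. Thus $k^{24/25}=\tO(T^{12})$, and Theorem \ref{th:plan} gives $\err(y_k)\le k^{-26/25}(\log k)^{O(1)}$. Therefore $\sum_k\err(y_k)$ is at most a constant $K_0$.

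Let $\bar x$ and $\bar y$ be the averages of $x_i$ and $y_i$ over the window. By convexity, $f(\bar y)-f^*$ and $\1^\top[g(\bar y)]^+$ are at most $K_0/k$. Also $\|\bar x-\bar y\|=\|S_{l+k+1}-S_{l+1}\|/k\le2B/k$. Since $f$ and $g$ are Lipschitz on $C$, the claim follows from (\ref{eq:below}).
\end{IEEEproof}

The next two examples show that the rate is optimal and that $K$ has to depend on the action set.

\begin{example}[The Rate $1/k$]\label{ex:lower}
Take $D=\{0,1\}$, $f(z)=-z$ and $g(z)=z-\frac12$, so that $\err(z)\ge|z-\frac12|$. For odd $k$, every average of $k$ actions has error at least $1/(2k)$. Similarly, every running average $z_{k+1}=(1-\beta_k)z_k+\beta_kx_k$ satisfies $\err(z_k)+\err(z_{k+1})\ge\beta_k/2$.
\end{example}

\begin{example}[Dependence on $D$]\label{ex:dim}
Take $n=4k$, $D=\{e_1,\dots,e_n\}$, $f=0$ and $g(z)=z-\frac2n\1$. The diameter, Lipschitz constants and multipliers are bounded uniformly in $n$. Yet every non-zero element of an average $\bar x$ of $k$ actions is at least $1/k$, and so $\|[g(\bar x)]^+\|\ge\frac12\|\bar x\|\ge1/(2\sqrt k)$.
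\end{example}

\section{Bounded Queues With Extrapolated Multipliers}
Suppose now that $g(z)=Az-b$. As in \cite[Section V]{VL}, let $\{b_k\}$ be a sequence with mean $b$ in the sense that
\begin{align}
\|\xi_k\|\le\sigma\quad\text{for all }k,\qquad \xi_k:=\sum_{i<k}(b_i-b),\label{eq:arr}
\end{align}
and consider the queues $Q_{k+1}=[Q_k+Ax_k-b_k]^+$ with $Q_1=0$. Unrolling this recursion gives
\begin{align}
Q^{(i)}_{k+1}=\max_{1\le l\le k}\Big[\sum_{s=l}^k(Ax_s-b_s)^{(i)}\Big]^+.\label{eq:lindley}
\end{align}
Together with Theorem \ref{th:main}, this has the following immediate consequence.

\begin{corollary}[Bounded Queues]
Under the scheduler of Theorem \ref{th:main}, $Q_k\preceq(K+2\sigma)\1$ for all $k$.
\end{corollary}

That scheduler needs to know $b$. For linear constraints there is a much simpler rule, which observes only $b_k$ and applies the result of every max-weight step.

Divide time into frames of $N$ slots, with frame $j$ running from slot $k_j:=(j-1)N+1$ to slot $jN$. Let $z_1\in C$ and $\lambda_1=p_1=0$. In slot $k$ of frame $j$ use the greedy primal-dual update
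\begin{align}
x_k&\in\arg\min_{x\in D}\big(\nabla f(z_k)+A^\top\lambda_k\big)^\top x,\label{eq:gpd1}\\
z_{k+1}&=(1-\beta_k)z_k+\beta_kx_k,\\
\lambda'_{k+1}&=\big[\lambda_k+\tfrac1j(Ax_k-b_k)\big]^+ .\label{eq:gpd3}
\end{align}
Set $\lambda_{k+1}=\lambda'_{k+1}$, except in the last slot $k=jN$ of the frame, where
\begin{align}
p_{j+1}=\lambda'_{k+1},\qquad\lambda_{k+1}=\Big[p_{j+1}+\frac j{j+1}(p_{j+1}-p_j)\Big]^+.\label{eq:extra}
\end{align}

\begin{theorem}[Extrapolated Greedy Primal-Dual]\label{th:queue}
Let $g(z)=Az-b$, let the Slater condition and (\ref{eq:arr}) hold, and let either $\beta_k=2/(k+1)$ or $\beta_k=1/k$. There is $N_0$, depending only on $P$ and $\sigma$, such that for each $N\ge N_0$ there is a constant $K$ for which updates (\ref{eq:gpd1})--(\ref{eq:extra}) satisfy the following for all $k\ge1$.

(i) $\|Q_k\|\le K$ and $g(z_{k+1})\preceq(K/k)\1$.

(ii) If $\beta_k=2/(k+1)$, then $\err(z_{k+1})\le K/k$.

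(iii) If $\beta_k=1/k$, so that $z_{k+1}=\frac1k\sum_{i\le k}x_i$, then $\err(z_{k+1})\le K(1+\log k)/k$.
\end{theorem}
\begin{IEEEproof}
See Appendix.
\end{IEEEproof}

By Example \ref{ex:lower}, the rate in (ii) is optimal for this running average. The effect of the extrapolation can be seen by writing $\lambda_k=p_j+\frac1j\cdot j(\lambda_k-p_j)$. The vector $j(\lambda_k-p_j)$ evolves as a signed queue, and (\ref{eq:extra}) carries it over to the next frame while adding its scaled value to the price $p_j$. So it is the price that holds the multiplier. In \cite{VL} the queue itself does this, and must therefore be of order $1/\alpha$.

\section{Discussion}
Theorem \ref{th:main} settles the exponent for each fixed problem $P$. Its constant involves the cycling constant of $D$, a Hoffman constant and a covering number of $\Lambda^*$, and can be extremely large. We have not tried to optimise it, and the rule in Theorem \ref{th:queue} is the one better suited to implementation. By Example \ref{ex:dim}, neither result conflicts with the optimality of $1/\sqrt k$ among dimension-free bounds.

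Two refinements remain unproved. First, the scheduler of Theorem \ref{th:main} does not apply the results of the max-weight steps made in probe slots. We do not know whether a single-loop rule like (\ref{eq:gpd1})--(\ref{eq:extra}) attains the rate $1/k$ with nonlinear constraints. Our proof of Theorem \ref{th:queue} needs the increments $Ax-b$ to come from a fixed finite set. Second, we do not know whether the logarithm in Theorem \ref{th:queue}(iii) is necessary for that rule. The same factor appears in the unconstrained analysis of \cite{Neely}.

\section{Conclusions}
With a finite action set, bounded curvature and a Slater point, one max-weight step per slot is enough for time averages to converge at the optimal rate $1/k$. For linear constraints, the running average of the greedy primal-dual algorithm attains this rate with bounded queues once its multiplier is extrapolated at regular intervals.

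\section{Appendix: Proofs}

\subsection{Proofs of Lemma \ref{lem:cycle} and Theorem \ref{th:accel}}
\begin{IEEEproof}[Proof of Lemma \ref{lem:cycle}]
Let $G:=\max\{1,\max_{u\in U}\|u\|\}$. Choose $H\ge1$ so that, for each $U'\subseteq U$, every $a\in\mathrm{span}\,U'$ is a linear combination of $U'$ with coefficients of $\ell_1$-norm at most $H\|a\|$. Let $t_i:=(4GH)^i(\Gamma+G^2)$. It suffices to show that $\|w_k\|\le2Ht_d$ whenever $\|w_k\|\ge\|w_l\|$ for all $l\le k$. Fix such a $k$ and write $w:=w_k$.

The subspaces $X_i:=\mathrm{span}\{u\in U:|w^\top u|\le t_i\}$ are nested, so $X_i=X_{i+1}$ for some $0\le i\le d$. Put $X:=X_i$ and $t:=t_i$. Then $|w^\top a|\le Ht\|a\|$ for $a\in X$, while $|w^\top u|>4GHt$ for $u\in U\setminus X$.

Suppose that $\|w\|>2Ht$. As $w_1=0$, there is a last $l<k$ with $\|w_l-w\|>2Ht$. For $l\le s<k$ we have $\|w_s-w\|\le2Ht+G$, and so
\begin{align*}
w^\top u_s\le\Gamma+G(2Ht+G)\le3GHt .
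\end{align*}
Hence either $u_s\in X$ or $w^\top u_s<-4GHt$. Split $\Delta:=w-w_l=a+a'$ accordingly, with $a\in X$, and let $\Theta$ be the sum of the weights $\theta_s$ that contribute to $a'$. Then $\|a\|\le\|\Delta\|+G\Theta$, and
\begin{align*}
w^\top\Delta\le Ht(\|\Delta\|+G\Theta)-4GHt\,\Theta\le Ht\|\Delta\| .
\end{align*}
It follows that $\|w_l\|^2\ge\|w\|^2+\|\Delta\|(\|\Delta\|-2Ht)>\|w\|^2$, a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:accel}]
Let $W_i:=i(i+1)/2$, so that $\beta_i=i/W_i$, and let $\eta:=c_D/N^2$. Define
\begin{align*}
\psi_i(u):=2\mu\|u-u_0\|^2+\sum_{s=1}^is\,F_{y_s}(u),
\end{align*}
with minimiser $u_i^*$ and minimum $\psi_i^*$ over $C$. This function differs from $2\mu\|u-v_i\|^2$ by a constant. So Lemma \ref{lem:proj} gives $\psi_i(u_i)\le\psi_i^*+4\mu\eta$, which also holds for $i=0$. By strong convexity, $\psi_i(u)\ge\psi_i^*+2\mu\|u-u_i^*\|^2$ on $C$, and in particular $\|u_i-u_i^*\|^2\le2\eta$. Therefore
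\begin{align*}
\mu\|u_i-u_{i-1}\|^2\le2\mu\|u_i-u_{i-1}^*\|^2+4\mu\eta\le\psi_{i-1}(u_i)-\psi^*_{i-1}+4\mu\eta .
\end{align*}
Since $z_i-y_i=\beta_i(u_i-u_{i-1})$ and $W_i\beta_i^2\le2$, bounded curvature and convexity give
\begin{align*}
W_iF(z_i)&\le W_{i-1}F(z_{i-1})+i\,F_{y_i}(u_i)+\mu\|u_i-u_{i-1}\|^2\\
&\le W_{i-1}F(z_{i-1})+\psi_i(u_i)-\psi^*_{i-1}+4\mu\eta\\
&\le W_{i-1}F(z_{i-1})+\psi_i^*-\psi^*_{i-1}+8\mu\eta .
\end{align*}
Sum up to $M:=N^2$, and use $\psi_0^*=0$, $\psi_M^*\le W_M\min_CF+2\mu R^2$ and $W_M\ge N^4/2$.
\end{IEEEproof}

\subsection{Proofs of Lemmas \ref{lem:eb}, \ref{lem:price} and \ref{lem:repair}}
\begin{IEEEproof}[Proof of Lemma \ref{lem:eb}]
Fix a solution $z^*$ of $P$. If $\lambda\in\Lambda^*$, then $z^*$ minimises $L(\cdot,\lambda)$ over $C$ with value $f^*$, and so $\ell_{z^*}(\lambda)=f^*$. Since $\ell_{z^*}\le q\le f^*$, it follows that
\begin{align*}
\Lambda^*=\{\lambda\succeq0:L_{z^*}(x,\lambda)\ge f^*\text{ for all }x\in D\}.
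\end{align*}
This is a finite system of linear inequalities. By Hoffman's bound there is $\kappa_0>0$ with $\ell_{z^*}(\lambda)\le f^*-\kappa_0\delta(\lambda)$ for all $\lambda\succeq0$.

Fix $\lambda$, write $\delta:=\delta(\lambda)$ and $\lambda^*:=\Pi(\lambda)$, and let $x\in D$ attain $\ell_{z^*}(\lambda)$. For $\theta\in[0,1]$ let $u:=z^*+\theta(x-z^*)\in C$. As $L(z^*,\lambda)\le f^*$,
\begin{align}
L_{z^*}(u,\lambda)\le f^*-\theta\kappa_0\delta .\label{eq:lin}
\end{align}
Let $\lambda'':=[\lambda-\lambda^*]^+$, so that $\|\lambda''\|\le\delta$. By bounded curvature and the boundedness of $\Lambda^*$, there is a constant $c_1\ge\kappa_0$ such that
\begin{align}
L(u,\lambda)\le L_{z^*}(u,\lambda)+c_1(1+\delta)\theta^2,\qquad
\lambda''^\top g(u)\le\lambda''^\top g_{z^*}(u)+c_1\delta\theta^2 .\label{eq:curv}
\end{align}
Part (a) follows from (\ref{eq:lin}) and the first inequality in (\ref{eq:curv}) on taking $\theta=\kappa_0\delta/(2c_1(1+\delta))$.

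For (b) take $\theta=\kappa_0/(2c_1)$. Let $\lambda':=\lambda-\lambda''$, so that $0\preceq\lambda'\preceq\lambda^*$, and let $h:=L(\cdot,\lambda')-L_{z^*}(\cdot,\lambda')$. Using $g_z(u)\preceq g(u)$, (\ref{eq:lin}) and the second inequality in (\ref{eq:curv}),
\begin{align}
\ell_z(\lambda)\le L_z(u,\lambda)\le L_{z^*}(u,\lambda)+c_1\delta\theta^2+h_z(u)\le f^*-\frac{\kappa_0^2}{4c_1}\delta+h_z(u).\label{eq:hz}
\end{align}
It remains to bound $h_z(u)$. The function $h$ is convex and non-negative, its curvature is bounded uniformly in $\lambda$, and $h_{z^*}=0$. Since $\lambda'\preceq\lambda^*$ and $L_{z^*}(z,\lambda^*)\ge f^*$, we also have $h(z)\le L(z,\lambda^*)-L_{z^*}(z,\lambda^*)\le\phi$.

Let $\zeta_0:=z^*$ and $\zeta_{i+1}:=(\zeta_i+z)/2$, so that $0\le h(\zeta_i)\le\phi$. As $h_{\zeta_{i+1}}$ is affine, $h_{\zeta_{i+1}}(\zeta_i)=2h(\zeta_{i+1})-h_{\zeta_{i+1}}(z)\ge-\phi$. At the point $v:=(1-t)\zeta_i+tu\in C$ we therefore have
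\begin{align*}
-\phi+t\,h_{\zeta_{i+1}}(u)\le h_{\zeta_{i+1}}(v)\le h(v)\le h_{\zeta_i}(v)+O(t^2)\le\phi+t\,h_{\zeta_i}(u)+O(t^2).
\end{align*}
Thus $h_{\zeta_{i+1}}(u)\le h_{\zeta_i}(u)+2\phi/t+O(t)$. After $I:=\lceil\log_2(1/t)\rceil$ steps we have $\|\zeta_I-z\|\le tR$, and so $h_z(u)\le h_{\zeta_I}(u)+O(t)$. Hence $h_z(u)\le O(I)(t+\phi/t)$, and (b) follows from (\ref{eq:hz}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:price}]
Consider one round with input $\lambda$. The function $F_\lambda$ is convex, its gradient has Lipschitz constant $O(1+\|\lambda\|)$ on $C$, and
\begin{align*}
F_\lambda(z)=\max_{\lambda'\succeq0}\big\{L(z,\lambda')-\tfrac12\|\lambda'-\lambda\|^2\big\},
\end{align*}
with maximiser $\lambda^+:=[\lambda+g(z)]^+$. By the minimax theorem,
\begin{align*}
\min_CF_\lambda=\max_{\lambda'\succeq0}\big\{q(\lambda')-\tfrac12\|\lambda'-\lambda\|^2\big\}\le f^*.
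\end{align*}
Let $\lambda^\circ$ attain this last maximum. Both maximands are $1$-strongly concave. Evaluating the first at $\lambda^\circ$ and the second at any $\lambda^*\in\Lambda^*$ gives
\begin{align}
\tfrac12\|\lambda^+-\lambda^\circ\|^2&\le F_\lambda(z)-\min_CF_\lambda,\label{eq:p1}\\
\|\lambda^\circ-\lambda^*\|^2+\|\lambda^\circ-\lambda\|^2+2\big(f^*-q(\lambda^\circ)\big)&\le\|\lambda-\lambda^*\|^2 .\label{eq:p2}
\end{align}

If $\|\lambda\|=O(j)$ and $j$ is large, then $\mu=j^2$ is a valid Lipschitz constant. Theorem \ref{th:accel} then bounds the right-hand side of (\ref{eq:p1}) by $\eta:=K_Dj^2T^{-16}$, and so
\begin{align}
\|\lambda^+-\lambda^*\|\le\|\lambda-\lambda^*\|+\sqrt{2\eta}.\label{eq:fejer}
\end{align}
Since $\omega_i\in[0,j]^m$ and $j^3\sqrt{2\eta}\le1$ for large $j$, induction shows that $\|\lambda\|=O(j)$ and (\ref{eq:fejer}) hold in all $j^3$ rounds.

Take $\lambda^*=\Pi(\lambda)$ in (\ref{eq:p2}). With Lemma \ref{lem:eb}(a) and $\delta(\lambda^\circ)\le\delta(\lambda)=O(j)$, this gives $\delta(\lambda^\circ)\le(1-c'/j)\,\delta(\lambda)$ for a constant $c'>0$. Hence $\delta(\lambda^+)\le(1-c'/j)\,\delta(\lambda)+\sqrt{2\eta}$. In the last round, $\delta(\lambda)$ and $\delta(\lambda^+)$ are therefore at most
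\begin{align*}
O(j)\,e^{-c'(j^3-1)/j}+j^3\sqrt{2\eta}=\tO(T^{-8}).
\end{align*}
In that round (\ref{eq:p1}) and (\ref{eq:p2}) also give $\|r\|=\|\lambda^+-\lambda\|\le\delta(\lambda)+\sqrt{2\eta}=\tO(T^{-8})$.

The vectors $r$ and $g(z)$ agree wherever $\lambda^+$ is positive, so
\begin{align*}
\varphi(\lambda^+)=L(z,\lambda^+)-f^*=F_\lambda(z)+\tfrac12\|r\|^2-f^*\le\eta+\tfrac12\|r\|^2 .
\end{align*}
Let $\hat\lambda:=\Pi(\lambda^+)$. Then $0\le\varphi(\hat\lambda)\le\varphi(\lambda^+)+\|r\|\,\delta(\lambda^+)\le\tO(T^{-16})$. The final claim follows from (\ref{eq:fejer}) and the non-expansiveness of $\Pi$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:repair}]
Write $\bar\lambda:=\bar\lambda_i$, $z':=z'_i$ and $\epsilon:=T^{-13}$. Let $j$ be large enough that $\Lambda^*\subset[0,j]^m$. Define
\begin{align*}
\Phi(x,\lambda):=(1-\tau)\varphi(\lambda)+\tau\big(L_z(x,\lambda)-f^*\big),\qquad\Psi(\lambda):=\min_{x\in D}\Phi(x,\lambda).
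\end{align*}
Then $\Phi$ is affine in each argument, $\Psi$ is concave and $\Phi(x_t,\lambda_t)=\Psi(\lambda_t)$. The gradient of $\Phi(x_t,\cdot)$ is $\tau s_t$, where $s_t:=g_z(x_t)+(1-\tau)r/\tau$. It satisfies $\|s_t\|=O(1)$, because $\|r\|/\tau=\tO(T^{-1})$.

For $\lambda\in[0,j]^m$, update (\ref{eq:repair}) gives
\begin{align*}
\|\lambda_{t+1}-\lambda\|^2\le\|\lambda_t-\lambda\|^2-2T^{-6}(\lambda-\lambda_t)^\top s_t+O(T^{-12}).
\end{align*}
Summing over the $T^{12}$ steps yields $\sum_t(\lambda-\lambda_t)^\top s_t\le\tO(T^6)$. Averaging the identity $\Phi(x_t,\lambda)=\Psi(\lambda_t)+\tau(\lambda-\lambda_t)^\top s_t$ then gives
\begin{align}
\Phi(u,\lambda)\le\Psi(\bar\lambda)+\tO(\epsilon)\qquad\text{for all }\lambda\in[0,j]^m .\label{eq:r1}
\end{align}

Next, $\varphi(\bar\lambda)\le\varphi(\Pi(\bar\lambda))+\|r\|\delta(\bar\lambda)$, and $\|r\|\le\kappa\tau/2$ for large $j$. Apply Lemma \ref{lem:eb}(b) with $t=T^{-6}$, noting that $\phi\le\varphi(\Pi(\bar\lambda))$, $\tau t=\epsilon$ and $\tau/t=T^{-1}$. For large $j$ we obtain
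\begin{align}
\Psi(\bar\lambda)\le2\varphi(\Pi(\bar\lambda))-\tfrac12\kappa\tau\,\delta(\bar\lambda)+\tO(\epsilon).\label{eq:r2}
\end{align}

By bounded curvature and $\varphi(\lambda)\ge L(z,\lambda)-f^*$, we have $L(z',\lambda)-f^*\le\Phi(u,\lambda)+\tO(\tau^2)$ for $\lambda\in[0,j]^m$. The maximum of $L(z',\cdot)$ over this box is $E(z')$, and $\tau^2\le\epsilon$. So (\ref{eq:r1}) and (\ref{eq:r2}) prove the first claim.

For the other two claims, let $\lambda\in\Lambda^*$ and keep $t=T^{-6}$. Then
\begin{align*}
f^*\le L(z+t(u-z),\lambda)\le(1-t)L(z,\lambda)+tL_z(u,\lambda)+O(t^2),
\end{align*}
and so $L_z(u,\lambda)-f^*\ge-\varphi(\lambda)/t-O(t)$. Consequently $\Phi(u,\lambda)\ge\frac12\varphi(\lambda)-O(\epsilon)$ for large $j$. Choose $\lambda$ to maximise $\varphi$ over $\Lambda^*$, and use (\ref{eq:r1}) and (\ref{eq:r2}) to get
\begin{align*}
\tfrac12\bar\varphi+\tfrac12\kappa\tau\,\delta(\bar\lambda)\le2\varphi(\Pi(\bar\lambda))+\tO(\epsilon).
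\end{align*}
This contains the second claim. It also gives the third, since $\bar\varphi\le\varphi(\hat\lambda)+O(\|r\|)=\tO(T^{-8})$ and $\tau=T^{-7}$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{th:queue}}
\begin{IEEEproof}
Write $h_k:=Ax_k-b$, $G:=\max_{x\in D}\|Ax-b\|$ and $\ell_k:=\ell_{z_k}$. By (\ref{eq:gpd1}),
\begin{align}
h_k^\top(\lambda_k-\lambda)\le\ell_k(\lambda_k)-\ell_k(\lambda)\qquad\text{for all }\lambda .\label{eq:super}
\end{align}
Let $\Lambda_k$ be the set of maximisers of $\ell_k$ over $\lambda\succeq0$, and let $\Delta_k(\lambda)$ be the maximum value minus $\ell_k(\lambda)$. By the Slater condition, the sets $\Lambda_k$ are non-empty and uniformly bounded. They are defined by linear inequalities whose coefficient vectors, $Ax-b$ and $e_i$, do not depend on $k$. Hoffman's bound therefore gives a single constant $H>0$ with
\begin{align*}
\dist(\lambda,\Lambda_k)/H\le\Delta_k(\lambda)\le G\,\dist(\lambda,\Lambda_k)\qquad\text{for all }k\text{ and }\lambda\succeq0 .
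\end{align*}

For $k,l\in[k_j,k_{j+1}]$ we have $\|z_k-z_l\|\le4R/j$, and $\ell_k-\ell_l$ takes values in an interval of length $R\|\nabla f(z_k)-\nabla f(z_l)\|$. So, as $k$ ranges over $[k_j,k_{j+1}]$, each difference $\ell_k(\lambda)-\ell_k(\lambda')$ and each gap $\Delta_k(\lambda)$ varies by at most $c_1/j$. The constant $c_1>0$ does not depend on $N$.

For $k$ in frame $j$ define $V_k:=j(\lambda_k-p_j)+\xi_k$. From (\ref{eq:gpd3}) and (\ref{eq:extra}) we have $V_1=0$ and
\begin{align}
V_{k+1}=V_k+h_k+\pi_k,\label{eq:V}
\end{align}
where $\pi_k\succeq0$ collects the corrections made by the operators $[\cdot]^+$. If $\pi_k^{(i)}>0$ then $\lambda^{(i)}_{k+1}=0$, and hence $V^{(i)}_{k+1}\le\sigma$. This also holds at the end of a frame, since $p^{(i)}_{j+1}=0$ implies $\lambda^{(i)}_{k+1}=0$ in (\ref{eq:extra}).

We show by induction that, for a suitable $\Gamma$ and all $j$,
\begin{align}
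j\,\Delta_{k_j}(p_j)\le\Gamma .\label{eq:ind}
\end{align}
This holds for $j=1$ if $\Gamma\ge R\max_C\|\nabla f\|$, because $P$ is feasible. Suppose it holds for frames $1,\dots,J$.

\emph{Step 1: $V_k$ is bounded.} For $k$ in a frame $j\le J$, inequality (\ref{eq:super}) gives
\begin{align*}
V_k^\top h_k\le j\Delta_k(p_j)+\sigma G\le\Gamma+c_1+\sigma G .
\end{align*}
In (\ref{eq:V}), add $h_k$ first and then add $\pi_k$ in pieces $\theta e_i$ with $\theta\le1$. Each such piece is added at a state whose $i$'th element is at most $\sigma$. Lemma \ref{lem:cycle} with $U=\{Ax-b:x\in D\}\cup\{e_1,\dots,e_m\}$ gives $\|V_k\|\le B'$ for all $k\le k_{J+1}$, where $B':=M_U(1+\Gamma+c_1+\sigma G+\sigma)$. This bound depends on neither $N$ nor $J$.

\emph{Step 2: the multiplier settles within a frame.} Let $j=J$. Put $w_k:=j\lambda_k+\xi_k$ for $k$ in frame $j$, and put $w_k:=jp_{j+1}+\xi_k$ for $k=k_{j+1}$. Then $w_{k+1}=w_k+h_k+\pi'_k$, where $\pi'_k\succeq0$ is non-zero only in elements where $\lambda'_{k+1}$ vanishes. Let $\rho_k:=\dist(w_k,j\Lambda_{k_j})$, attained at $w^\circ$. Since $w^\circ\succeq0$,
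\begin{align*}
\rho_{k+1}^2&\le\|w_k+h_k-w^\circ\|^2+2\pi_k'^\top(w_{k+1}-w^\circ)-\|\pi'_k\|^2\\
&\le\|w_k+h_k-w^\circ\|^2+2\pi_k'^\top\xi_{k+1}-\|\pi'_k\|^2\le\|w_k+h_k-w^\circ\|^2+\sigma^2 .
\end{align*}
By (\ref{eq:super}) and Hoffman's bound,
\begin{align*}
h_k^\top(w_k-w^\circ)\le-j\Delta_{k_j}(\lambda_k)+c_1+\sigma G\le-(\rho_k-\sigma)/H+c_1+\sigma G .
\end{align*}
Hence $\rho_{k+1}^2\le\rho_k^2-2\rho_k/H+c_2$, with $c_2>0$ independent of $N$ and $\Gamma$. If $\rho_k\ge Hc_2$, then $\rho_{k+1}\le\rho_k-1/(2H)$. Otherwise $\rho_{k+1}\le c_3:=Hc_2+\sqrt{c_2}$.

At the start of the frame $w_{k_j}=jp_j+V_{k_j}$, so $\rho_{k_j}\le H\Gamma+B'$. If $N\ge N_0:=2H(H\Gamma+B')$, it follows that $\rho_{k_{j+1}}\le c_3$. Therefore
\begin{align*}
(j+1)\,\Delta_{k_{j+1}}(p_{j+1})\le2\big(G(c_3+\sigma)+c_1\big).
\end{align*}
The right-hand side depends on neither $\Gamma$ nor $N$. Choosing $\Gamma$ at least this large completes the induction.

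\emph{Step 3: the error bounds.} From here on, constants may depend on $N$. We now know that $V_k$ and $\pi_k$ are bounded, and by (\ref{eq:ind}) so are $p_j$ and $\lambda_k$. Both $\lambda_k-p_j$ (for $k$ in frame $j$) and $p_{j+1}-p_j$ are $O(1/j)$, so $\|\lambda_{k+1}-\lambda_k\|=O(1/k)$. By (\ref{eq:V}),
\begin{align*}
\sum_{s=l}^k(Ax_s-b_s)\preceq V_{k+1}-V_l-\xi_{k+1}+\xi_l,
\end{align*}
and (\ref{eq:lindley}) then bounds $Q_k$.

Let $a_k:=k$ if $\beta_k=2/(k+1)$, and let $a_k:=1$ if $\beta_k=1/k$. With $W_k:=\sum_{i\le k}a_i$ we have $\beta_k=a_k/W_k=O(1/k)$. Summation by parts gives
\begin{align*}
W_k\,g(z_{k+1})=\sum_{i\le k}a_ih_i\preceq\sum_{i\le k}a_i(V_{i+1}-V_i)=O(a_k),
\end{align*}
which completes (i).

For the cost, note that $f_{z_k}(x_k)+\lambda_k^\top h_k=\ell_k(\lambda_k)\le f^*$. Bounded curvature therefore gives
\begin{align*}
W_k\big(f(z_{k+1})-f^*\big)\le W_{k-1}\big(f(z_k)-f^*\big)-a_k\lambda_k^\top h_k+O(a_k/k).
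\end{align*}
Since $\lambda_{k+1}^\top\pi_k=0$, equation (\ref{eq:V}) gives $-\lambda_k^\top h_k=-\lambda_k^\top(V_{k+1}-V_k)+O(1/k)$. Also $\|a_k\lambda_k-a_{k-1}\lambda_{k-1}\|=O(a_k/k)$. Summing by parts once more,
\begin{align*}
W_k\big(f(z_{k+1})-f^*\big)\le O\Big(a_k+\sum_{i\le k}\frac{a_i}{i}\Big).
\end{align*}
The right-hand side is $O(k)$ when $a_k=k$, and $O(1+\log k)$ when $a_k=1$. With (i) and (\ref{eq:below}), this proves (ii) and (iii).
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{VL} V. Valls and D. J. Leith, ``Max-weight revisited: Sequences of non-convex optimisations solving convex optimisations,'' arXiv:1406.0899, 2014.
\bibitem{TE} L. Tassiulas and A. Ephremides, ``Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks,'' \emph{IEEE Trans. Autom. Control}, 1992.
\bibitem{Stolyar} A. L. Stolyar, ``Maximizing queueing network utility subject to stability: Greedy primal-dual algorithm,'' \emph{Queueing Systems}, 2005.
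\bibitem{WN} X. Wei and M. J. Neely, ``Primal-dual Frank-Wolfe for constrained stochastic programs with convex and non-convex objectives,'' arXiv:1806.00709, 2018.
\bibitem{SHN} S. Supittayapornpong, L. Huang and M. J. Neely, ``Time-average optimization with non-convex decision set and its convergence,'' arXiv:1610.02617, 2016.
\bibitem{Liu} J. Liu, A. Eryilmaz, N. B. Shroff and E. S. Bentley, ``Heavy-ball: A new approach to tame delay and convergence in wireless network optimization,'' in \emph{Proc. IEEE INFOCOM}, 2016.
\bibitem{CGAL} A. Yurtsever, O. Fercoq and V. Cevher, ``A conditional-gradient-based augmented Lagrangian framework,'' in \emph{Proc. ICML}, 2019.
\bibitem{LRZ} G. Lan, E. Romeijn and Z. Zhou, ``Conditional gradient methods for convex optimization with general affine and nonlinear constraints,'' \emph{SIAM J. Optim.}, 2021.
\bibitem{AN} K. Asgari and M. J. Neely, ``Nonsmooth projection-free optimization with functional constraints,'' \emph{Comput. Optim. Appl.}, 2024.
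\bibitem{WPW} X. Wang, T. K. Pong and Z. Woodstock, ``A conditional-gradient-based single-loop augmented Lagrangian method for inequality constrained optimization,'' arXiv:2605.22539, 2026.
\bibitem{GPL} G. Gidel, F. Pedregosa and S. Lacoste-Julien, ``Frank-Wolfe splitting via augmented Lagrangian method,'' in \emph{Proc. AISTATS}, 2018.
\bibitem{YN} H. Yu and M. J. Neely, ``A simple parallel algorithm with an $O(1/t)$ convergence rate for general convex programs,'' \emph{SIAM J. Optim.}, 2017.
\bibitem{WS} S. Wang and N. Shroff, ``Towards fast-convergence, low-delay and low-complexity network optimization,'' arXiv:1707.05398, 2017.
\bibitem{VL2} V. Valls and D. J. Leith, ``A convex optimization approach to discrete optimal control,'' arXiv:1701.02414, 2017.
\bibitem{LJ} S. Lacoste-Julien and M. Jaggi, ``On the global linear convergence of Frank-Wolfe optimization variants,'' in \emph{Proc. NIPS}, 2015.
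\bibitem{BL} H. D. Block and S. A. Levin, ``On the boundedness of an iterative procedure for solving a system of linear inequalities,'' \emph{Proc. Amer. Math. Soc.}, 1970.
\bibitem{AH} E. Amaldi and R. Hauser, ``Boundedness theorems for the relaxation method,'' \emph{Math. Oper. Res.}, 2005.
\bibitem{Harks} T. Harks, ``A robust perceptron cycling theorem and applications,'' arXiv:2609.18342, 2026.
\bibitem{Gelfand} A. Gelfand, Y. Chen, L. van der Maaten and M. Welling, ``On herding and the perceptron cycling theorem,'' in \emph{Proc. NIPS}, 2010.
\bibitem{Adler} R. L. Adler, B. Kitchens, M. Martens, C. Pugh, M. Shub and C. Tresser, ``Convex dynamics and applications,'' \emph{Ergodic Theory Dynam. Systems}, 2005.
\bibitem{STG} A. Sharifnassab, J. N. Tsitsiklis and S. J. Golestani, ``Fluctuation bounds for the max-weight policy, with applications to state space collapse,'' arXiv:1810.09180, 2018.
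\bibitem{Nesterov} Y. Nesterov, ``Smooth minimization of non-smooth functions,'' \emph{Math. Program.}, 2005.
\bibitem{LZ} G. Lan and Y. Zhou, ``Conditional gradient sliding for convex optimization,'' \emph{SIAM J. Optim.}, 2016.
\bibitem{Pokutta} S. Pokutta, ``The optimal $T^{-4}$ rate for linear-oracle optimization over strongly convex sets,'' arXiv:2612.16902, 2026.
\bibitem{Rock} R. T. Rockafellar, ``Augmented Lagrangians and applications of the proximal point algorithm in convex programming,'' \emph{Math. Oper. Res.}, 1976.
\bibitem{Hoffman} A. J. Hoffman, ``On approximate solutions of systems of linear inequalities,'' \emph{J. Res. Nat. Bur. Standards}, 1952.
\bibitem{Neely} M. J. Neely, ``Optimal convergence and adaptation for utility optimal opportunistic scheduling,'' arXiv:1710.01342, 2017.
\end{thebibliography}

\end{document}
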